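\documentclass[11pt]{amsart}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath, amssymb, amsthm, hyperref}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title[Greedy bounds for $n$-queens configurations]{Greedy bounds on the number of $n$-queens configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Can queens be placed on a chessboard greedily, row by row, without ever reaching a dead end? On the $n\times n$ torus they can, if $n$ is odd, $-1$ is a square modulo $n$, and each queen is placed together with its images under a certain symmetry. Multiplying the numbers of choices gives at least $(n!)^{1/12}$ solutions. This is a half-page proof of Luria's theorem that there are $n^{\Omega(n)}$ solutions when $n=4^k+1$, with a larger exponent and for more values of $n$. We also derive Luria's upper bounds, for both boards and for perfect matchings in hypergraphs, from one short lemma about random greedy placement.
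\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The problem of placing $n$ mutually nonattacking queens on an $n\times n$ board grew out of a puzzle published by Bezzel in 1848. P\'olya \cite{Pol18} studied the variant in which the diagonals wrap around, and showed that it is solvable exactly when $\gcd(n,6)=1$. We write $Q(n)$ and $T(n)$ for the numbers of solutions on the ordinary and the toroidal board. Wrapping only adds constraints, so $Q(n)\ge T(n)$.

We identify the toroidal board with $\Z_n^2$. A \emph{line} is a level set of one of the functions $x$, $y$, $x+y$, $x-y$, and the level sets of $x$ are the \emph{rows}. A queen \emph{attacks} all squares of the lines through it, including its own square.

Rivin, Vardi and Zimmermann \cite{RVZ94} found exponentially many toroidal solutions for certain $n$, and conjectured that $T(n)\ge n^{\Omega(n)}$ whenever $\gcd(n,6)=1$. Luria \cite{Lur17} proved this for $n=4^k+1$, with a bound of the form $\Theta(n)^{n/16}$. Later, Bowtell and Keevash \cite{BK21} showed by a long absorption argument that $T(n)=((1+o(1))n/e^3)^n$ whenever $\gcd(n,6)=1$. For the ordinary board, see also Luria and Simkin \cite{LS21} and Simkin \cite{Sim23}. The older literature is surveyed in \cite{BS09}.

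Our aim is to simplify the proofs in \cite{Lur17}, rather than to compete with these sharper estimates. We begin with the main theorem of that paper, in a more general form.

\begin{theorem}\label{thm:lower}
If $n$ is odd and $-1$ is a square modulo $n$, then
\[
T(n)\ge (n!)^{1/12}\ge (n/e)^{n/12}.
\]
\end{theorem}

If $n=4^k+1$ with $k\ge1$, then $(2^k)^2=-1$ in $\Z_n$. Hence $Q(n)\ge T(n)\ge n^{\Omega(n)}$ for these $n$, which is \cite[Theorem 1.1]{Lur17}. The hypothesis also holds for every product of primes congruent to $1$ modulo $4$.

The simplest earlier proof that we know of is Luria's. It starts from one solution, solves a system of eight equations to find local modifications of it, counts these modifications and their overlaps, and recovers a disjoint family of them from the modified board. We need none of these steps. We fill an empty board greedily, and a symmetry guarantees that every sequence of choices succeeds. The only estimate is that a queen attacks at most three squares of another row.

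We also give short proofs of the two upper bounds of \cite{Lur17}, with the same constants.

\begin{theorem}[Luria]\label{thm:torus}
As $n\to\infty$, we have $T(n)\le\left((1+o(1))\,n/e^3\right)^n$.
\end{theorem}

\begin{theorem}[Luria]\label{thm:classical}
As $n\to\infty$, we have $Q(n)\le\left((1+o(1))\,n/e^\alpha\right)^n$, where
\[
\alpha=3-2\sqrt{3/5}\,\arctan\sqrt{5/3}=1.5875\ldots.
\]
\end{theorem}

Section \ref{sec:lower} contains the whole proof of Theorem \ref{thm:lower}. Sections \ref{sec:torus} and \ref{sec:classical}, which are independent of it, deal with Theorems \ref{thm:torus} and \ref{thm:classical}.

\section{A lower bound}
\label{sec:lower}

The idea is to use a symmetry of the torus whose powers turn every line into a row, and which fixes a square in each row. In a symmetric position, a fixed square that is attacked at all is attacked along its row. So an empty row always has room for a queen.

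\begin{proof}[Proof of Theorem \ref{thm:lower}]
Fix $i\in\Z_n$ with $i^2=-1$. The elements $i$ and $2=(1+i)(1-i)$ are units, so every square $(x,y)$ has a unique expression as
\[
[c,r]:=\bigl(c+r,\ i(c-r)\bigr),\qquad c,r\in\Z_n.
\]
In these coordinates,
\[
x=c+r,\quad y=i(c-r),\quad x+y=(1+i)(c-ir),\quad x-y=(1-i)(c+ir).
\]
Thus the lines are the sets $\{[c,r]:c+\omega r=a\}$ with $\omega\in\{\pm1,\pm i\}$ and $a\in\Z_n$, and $\omega=1$ gives row $a$. In particular, the bijection $\rho:[c,r]\mapsto[c,ir]$ permutes the lines.

Start with an empty board, and repeat the following step until no row is empty.
\begin{quote}
Choose an unattacked square $[c,r]$ in the first empty row, and put a queen on each square of its orbit $\{[c,\pm r],[c,\pm ir]\}$.
\end{quote}
The set of queens is $\rho$-invariant at all times.

\emph{No two queens attack each other.} The set of unattacked squares is also $\rho$-invariant, so the whole new orbit is unattacked by the earlier queens. Within the orbit there is no conflict either, since on any line $c$ determines $r$.

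\emph{There is always a choice.} If row $a$ is empty, then its square $[a,0]$ is unattacked. Indeed, a queen $[c,r]$ attacking it would satisfy $c+\omega r=a$ for some $\omega$, and then the queen $[c,\omega r]$ would lie in row $a$.

So every run ends in a solution. Different runs end in different solutions, because where they first diverge they put different queens in the same row. After $j$ steps there are at most $4j$ queens, and each attacks at most three squares of an empty row. For $0\le j<n/12$ there is therefore a further step, with at least $n-12j$ choices. Hence
\[
T(n)\ge\prod_{0\le j<n/12}(n-12j)\ge (n!)^{1/12},
\]
where the last inequality follows by grouping the factors $n,n-1,\dots,1$ of $n!$ in twelves. Finally, $n!\ge(n/e)^n$.
\end{proof}

The argument owes its setting to earlier work. For $n=4^k+1$ and $i=-2^k$, the fixed squares of $\rho$ form Luria's starting configuration, and the other orbits are the quadruples inserted by his flips, which he also selects greedily. So the solutions above can be reached by his flips as well. What we add is the observation that they are exactly the $\rho$-invariant solutions, which lets us build and count them directly. The symmetry itself is known: $\rho(x,y)=(1-i)^{-1}(x-y,x+y)$ is a rescaled rotation by $45^\circ$, and belongs to the automorphism group determined by Weakley \cite{Wea08}. Using only fixed squares and orbits with $c=0$ gives solutions $y=\pm ix$ with the sign depending on $x$, the type of construction behind the exponential bounds in \cite{RVZ94}.

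\section{An upper bound for the toroidal case}
\label{sec:torus}

If a random algorithm outputs each solution with probability at least $1/B$, then there are at most $B$ solutions. We apply this to the random greedy algorithm. The principle is that of Knuth's estimator \cite{Knu75}; see \cite{DK19} for its use with matchings. Averaging over a random order comes from the proofs of Br\'egman's theorem in \cite{AS16,Rad97}, and is also the basis of Luria's entropy proof. He orders the vertices. We order the edges of the solution, which removes the need for any conditioning.

Let $X$ be a matching with $m$ edges in a hypergraph $H$. Delete a uniformly random set of $j$ edges from $X$, and let $N_j$ be the number of edges of $H$ disjoint from all the remaining edges of $X$. Write $p=j/m$. An edge $f$ that meets $s(f)$ edges of $X$ is counted only if all of them are deleted, which has probability at most $p^{s(f)}$. Thus
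\begin{equation}\label{eq:free}
\E[N_j]\le\sum_{f\in E(H)}p^{s(f)}.
\end{equation}

\begin{lemma}\label{lem:greedy}
Suppose that $\E[N_j]\le jb_j$ for every matching $X$ with $m$ edges and every $1\le j\le m$, where $b_1,\dots,b_m>0$. Then $H$ has at most $b_1\cdots b_m$ such matchings.
\end{lemma}

\begin{proof}
Pick edges one at a time, each uniformly among those disjoint from the earlier ones, until $m$ are picked or none is available. A given ordering of $X$ arises with probability $1/(N_1\cdots N_m)$, where $N_j$ is evaluated by deleting the last $j$ edges. Taking expectations over a uniformly random ordering, and using Jensen's inequality twice, we get
\[
\Pr(\text{the output is }X)=m!\,\E\Bigl[\prod_j N_j^{-1}\Bigr]
\ge m!\,e^{-\sum_j\E[\log N_j]}
\ge\frac{m!}{\prod_j\E[N_j]}\ge\frac1{b_1\cdots b_m}.
\]
These probabilities sum to at most $1$.
\end{proof}

To evaluate the products, we use the following fact. If $g\ge0$ is continuous on $[0,1]$, $\log g$ is integrable, and $0\le\varepsilon_m\to0$, then
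\begin{equation}\label{eq:riemann}
\prod_{j=1}^m\bigl(g(j/m)+\varepsilon_m\bigr)\le\exp\left(m\int_0^1\log g(p)\,dp+o(m)\right).
\end{equation}
To see this, replace $\varepsilon_m$ by a fixed $\varepsilon>0$, take the limit of the Riemann sums of $\log(g+\varepsilon)$, and let $\varepsilon\to0$ by monotone convergence.

As in \cite{Lur17}, the toroidal bound is a case of a bound on the number $M(H)$ of perfect matchings. The second assertion below is Theorem 3.1 of that paper.

\begin{theorem}\label{thm:hyper}
Let $d\ge2$, and let $H$ be a $d$-uniform, $k$-regular hypergraph on $dm$ vertices in which any two vertices lie in at most $\Delta$ common edges. Then
\[
M(H)\le\prod_{j=1}^m\left(k\Bigl(\frac jm\Bigr)^{d-1}+\binom d2\Delta\right).
\]
In particular, if $d$ is fixed and $\Delta=o(k)$ as $m\to\infty$, then
\[
M(H)\le\left((1+o(1))\frac{k}{e^{d-1}}\right)^m.
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:torus}]
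Take the $4n$ lines as vertices, and regard each square as the edge formed by the four lines through it. The solutions are the perfect matchings. Apply Theorem \ref{thm:hyper} with $d=4$, $k=m=n$ and $\Delta=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyper}]
Fix a perfect matching $X$. Each of the $km$ edges $f$ of $H$ has $1\le s(f)\le d$. If $s(f)<d$, then $f$ contains two vertices of a single edge of $X$, and at most $m\binom d2\Delta$ edges do so. By \eqref{eq:free},
\[
\E[N_j]\le kmp^d+m\binom d2\Delta p=j\left(kp^{d-1}+\binom d2\Delta\right).
\]
Lemma \ref{lem:greedy} gives the product bound. The second assertion follows from \eqref{eq:riemann} with $g(p)=p^{d-1}$, for which $\int_0^1\log g=-(d-1)$.
\end{proof}

\section{An upper bound for the classical problem}
\label{sec:classical}

On the ordinary board we form the same hypergraph, with diagonals that do not wrap. The solutions are its matchings with $n$ edges, so Lemma \ref{lem:greedy} still applies. However, some diagonals are now empty.

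Fix a solution $X$. For a square $f\notin X$, let $t(f)\in\{0,1,2\}$ be the number of queens on the diagonals through $f$. Two lines through $f$ meet nowhere else, so $s(f)=2+t(f)$. The following estimate by concentric rings, and the convexity step after it, are due to Luria \cite[Section 4]{Lur17}. We include the proofs.

\begin{lemma}\label{lem:rings}
We have $\sum_{f\notin X}t(f)\ge\frac54n^2-3n$.
\end{lemma}

\begin{proof}
Number the concentric square rings of the board $h=0,1,\dots$ from the outside. A queen in ring $h$ attacks $n-1+2h$ other squares diagonally. Each ring is covered by two rows and two columns, so it holds at most four queens. If the queens are listed from the outside inwards, the $\ell$-th one therefore has $h\ge\ell/4-1$. Counting diagonal attacks queen by queen gives
\[
\sum_{f\notin X}t(f)\ge\sum_{\ell=1}^n\Bigl(n-3+\frac\ell2\Bigr)\ge\frac54n^2-3n.\qedhere
\]
\end{proof}

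\begin{proof}[Proof of Theorem \ref{thm:classical}]
Let $p=j/n$ and $g(p)=p(3+5p^2)/8$. For $t\in\{0,1,2\}$ we have $p^t\le1-t(1-p^2)/2$. The $n$ squares of $X$ have $s(f)=1$, so \eqref{eq:free} and Lemma \ref{lem:rings} give
\[
\E[N_j]\le np+p^2\left(n^2-\frac{1-p^2}{2}\Bigl(\frac54n^2-3n\Bigr)\right)\le j\bigl(n\,g(p)+3\bigr).
\]
By Lemma \ref{lem:greedy},
\[
Q(n)\le n^n\prod_{j=1}^n\Bigl(g(j/n)+\frac3n\Bigr).
\]
Integration by parts shows that
\[
\int_0^1\log g(p)\,dp=-1-\int_0^1\frac{10p^2}{3+5p^2}\,dp=-3+2\sqrt{3/5}\,\arctan\sqrt{5/3}=-\alpha,
\]
and the theorem follows from \eqref{eq:riemann}.
\end{proof}

\end{document}
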